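\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\hom{\mathrm{hom}}
\def\eend{\mathrm{end}}
\def\con{\mathrm{con}}
\def\dd{\mathrm{d}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\HM{{}^H\mathscr{M}}
\def\LLL{\mathscr{L}}
\def\RRR{\mathscr{R}}
\def\DDD{\mathrm{ad}_{\bullet}}
\def\ot{\otimes}
\def\sk{\vspace{2mm}}
\newcommand{\obultimes}{\mathbin{\ooalign{$\otimes$\cr\hidewidth\raise0.17ex\hbox{$\scriptstyle\bullet\mkern4.48mu$}}}}
\newcommand{\obulplus}{\mathbin{\ooalign{$\boxplus$\cr\hidewidth\raise0.295ex\hbox{$\scriptstyle\bullet\mkern4.7mu$}}}}

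\title{\Large Lifting connections in quasi-Hopf representation categories:\\[1mm]
A proof by horizontal morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barnes, Schenkel and Szabo showed that connections on symmetric bimodules in the representation category of a quasitriangular quasi-Hopf algebra lift to tensor products and to internal homomorphisms. We give a short proof which treats both lifts by the same argument, for an arbitrary associator and $R$-matrix. The Leibniz rule says that the module action is horizontal for a family of operators, and one identity shows that braiding with the algebra is horizontal too. The two lifts are then the operators induced on the cokernel and on the kernel of horizontal morphisms.
\end{abstract}

\paragraph*{Keywords:} quasi-Hopf algebras, braided monoidal categories, connections
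\paragraph*{MSC 2020:} 16T05, 18M15, 46L87

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A theory of gravity needs a rule for extending a connection from vector fields to all tensor fields. For the noncommutative and nonassociative spaces described by braided commutative algebras $A$ over a quasitriangular quasi-Hopf algebra $H$, such a rule is the main result of Barnes, Schenkel and Szabo in~\cite{BSS2}. Any two connections on symmetric $A$-bimodules $V$ and $W$, whether $H$-equivariant or not, induce connections on $V\ot_A W$ and on $\hom_A(V,W)$. Both constructions are morphisms of $H$-modules, and the first is associative \cite[Theorems 4.8, 4.9 and 4.14]{BSS2}. The purpose of this paper is to give a simpler proof of these three statements.
\sk

For quasitriangular Hopf algebras the lifts go back to Aschieri and Schenkel~\cite{AS}. Later accounts deal with triangular Hopf algebras~\cite{A1,A2} or with cochain twists of manifolds~\cite{BSS3,ADS}. The only proof we know in the general case is that of~\cite{BSS2} (we have not been able to consult the thesis~\cite{Barnes} on the same subject). It develops a calculus of internal compositions, tensor products, commutators and multiplication operators \cite[Lemmas 2.1--2.3, 4.6, 4.11, 4.12 and Proposition 3.2\,(iii)]{BSS2}. It then passes to $V\ot_AW$ and to $\hom_A(V,W)$ by two separate $R$-matrix computations, which are written out for the trivial associator and omitted in general on account of their length. Our proof needs neither this calculus nor these computations. From~\cite{BSS1,BSS2} we take only the setting and the definitions.
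\sk

The method is modelled on the theory of differential graded modules, where the Leibniz rule states that the action is a chain map. Its braided ingredients are also well known. Pareigis~\cite{ParLie} describes derivations in this way, and the operators we use amount to actions of a braided tensor Hopf algebra with primitive generators. The formulas of Section~\ref{sec:horizontal} are accordingly those for modules over Hopf algebras in braided categories~\cite{MajidBraided}, or over Hopf monads~\cite{BLV}; see~\cite{Ghobadi} for a related view of bimodule connections. We prove the little that we need directly. Our contribution is to apply this formalism with the object of all pairs of connections as the object of generators, which reduces both lifting problems to a single identity.
\sk

Section~\ref{sec:prelim} fixes the notation and the definitions. In Section~\ref{sec:horizontal} we consider objects $X$ carrying an arbitrary morphism $P\ot X\to X$, and call the morphisms which intertwine these operators horizontal. Horizontality is preserved by all operations of a closed monoidal category, and operators pass to kernels and cokernels of horizontal morphisms.
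\sk

In Section~\ref{sec:connections} we show that an operator is a family of connections precisely when the $A$-action is horizontal, and that the braiding $X\ot A\to A\ot X$ is horizontal. Now $V\ot_AW$ is the cokernel, and $\hom_A(V,W)$ the kernel, of a morphism built from actions, evaluations and this braiding. The three theorems follow in a few lines each.

\section{\label{sec:prelim}Categorical preliminaries}

\subsection{The representation category}
Let $H$ be a quasitriangular quasi-Hopf algebra~\cite{Drinfeld} over a commutative unital ring $k$. Objects and morphisms are taken in the category $\HM$ of bounded $\mathbb{Z}$-graded left $H$-modules and equivariant maps of degree $0$. This is an abelian braided closed monoidal category \cite[Section 2.2]{BSS2}, with unit $I=k$, associator $\Phi$ and braiding
\begin{equation}
\tau_{X,Y}(x\ot y)=(-1)^{|x|\,|y|}\,(R^{(2)}\triangleright y)\ot(R^{(1)}\triangleright x)~.
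\end{equation}
The tensor product is additive and right exact in each variable. Let $I[1]$ be the trivial module $k$ placed in degree $1$. The normalization $(\epsilon\ot\id)(R)=1=(\id\ot\epsilon)(R)$ gives
\begin{equation}\label{eqn:transparent}
\tau_{X,I[1]}\circ\tau_{I[1],X}=\id
\end{equation}
for every object $X$, although $\tau$ need not be a symmetry.
\sk

By Mac Lane's coherence theorem every monoidal category is monoidally equivalent to a strict one \cite[Section XI.3]{MacLane}. We therefore omit associators and unitors from equations between \emph{morphisms}; they can be reinserted in a unique way. Inside a tensor product of morphisms, an object stands for its identity. Thus $\tau_{I,X}=\id$, and the hexagon axioms read
\begin{equation}\label{eqn:hexagon}
\tau_{X,Y\ot Z}=(Y\ot\tau_{X,Z})\circ(\tau_{X,Y}\ot Z)~,\qquad
\tau_{X\ot Y,Z}=(\tau_{X,Z}\ot Y)\circ(X\ot\tau_{Y,Z})~.
\end{equation}

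The object $\hom(Y,Z)$ consists of all $k$-linear maps $Y\to Z$, with the adjoint $H$-action, and it is functorial by ordinary pre- and postcomposition. We put $\eend(Y):=\hom(Y,Y)$. Currying is a natural additive bijection $\zeta$ from morphisms $X\ot Y\to Z$ to morphisms $X\to\hom(Y,Z)$. With $\ev:=\zeta^{-1}(\id)$, naturality gives
\begin{equation}\label{eqn:uncurry}
\zeta^{-1}(g)=\ev\circ(g\ot Y)~.
\end{equation}
The unit $\eta:I\to\eend(X)$, the internal composition $\bullet$ and the internal tensor product $\obultimes$ are defined by
\begin{equation}\label{eqn:internal}
\eta:=\zeta(\id_X)~,\qquad
\bullet:=\zeta\big(\ev\circ(\id\ot\ev)\big)~,\qquad
\obultimes:=\zeta\big((\ev\ot\ev)\circ(\id\ot\tau\ot\id)\big)~,
\end{equation}
see \cite[Proposition 9.3.13]{MajidBook} and~\cite{BSS1}. We write $1:=\eta(1)$. Left and right multiplication are the morphisms
\begin{equation}\label{eqn:LR}
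\LLL:=\zeta(\bullet):\eend(Y)\to\eend(\hom(X,Y))~,\qquad
\RRR:=\zeta(\bullet\circ\tau):\eend(X)\to\eend(\hom(X,Y))~.
\end{equation}

\subsection{Symmetric bimodules}
Let $A$ be an algebra in $\HM$ whose product satisfies $\mu\circ\tau=\mu$. An $A$-bimodule $V$ with actions $l_V:A\ot V\to V$ and $r_V:V\ot A\to V$ is called symmetric if $r_V=l_V\circ\tau_{V,A}$ and $l_V=r_V\circ\tau_{A,V}$. These are the dyslectic modules of~\cite{ParDys}.
\sk

The tensor product of symmetric bimodules $V$ and $W$ is the cokernel $\pi:V\ot W\to V\ot_AW$ of
\begin{equation}\label{eqn:b}
b:=(l_V\circ\tau_{V,A})\ot W-V\ot l_W~:~V\ot A\ot W\longrightarrow V\ot W~.
\end{equation}
Its right action is induced by $V\ot r_W$. Its left action and the associator $\Phi^A$ of $\ot_A$ are determined by
\begin{equation}\label{eqn:ltensor}
l_{V\ot_AW}\circ(A\ot\pi)=\pi\circ(l_V\ot W)~,\qquad
\Phi^A\circ\pi\circ(\pi\ot X)=\pi\circ(V\ot\pi)\circ\Phi~.
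\end{equation}

Write $N:=\hom(V,W)$ and $\widehat{l}:=\zeta(l)$. The commutator with $A$ is the morphism
\begin{equation}\label{eqn:commutator}
[\,\cdot\,,\,\cdot\,]:=\bullet\circ(N\ot\widehat{l}_V)-\bullet\circ(\widehat{l}_W\ot N)\circ\tau_{N,A}~:~N\ot A\longrightarrow N~.
\end{equation}
By \eqref{eqn:uncurry} and \eqref{eqn:internal} it equals $\zeta(\kappa)$, where
\begin{equation}\label{eqn:kappa}
\kappa:=\ev\circ(N\ot l_V)-l_W\circ(A\ot\ev)\circ(\tau_{N,A}\ot V)~:~N\ot A\ot V\longrightarrow W~.
\end{equation}
The internal hom-object of the two bimodules is the kernel $j:\hom_A(V,W)\to N$ of $\zeta([\,\cdot\,,\,\cdot\,])=\zeta(\zeta(\kappa))$. Its left action is determined by
\begin{equation}\label{eqn:lhom}
j\circ l_{\hom_A(V,W)}=l_N\circ(A\ot j)~,\qquad
l_N:=\bullet\circ(\widehat{l}_W\ot N)=\zeta\big(l_W\circ(A\ot\ev)\big)~.
\end{equation}

\begin{rem}
The statements to be proved presuppose two standard facts about these objects. First, $r=l\circ\tau$ holds again on $V\ot_AW$, so that tensor products can be iterated. Indeed,
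\[
\pi\circ(V\ot r_W)=\pi\circ(r_V\ot W)\circ(V\ot\tau_{W,A})=\pi\circ(l_V\ot W)\circ\tau_{V\ot W,A}~.
\]
Second, $l_N$ preserves $\hom_A(V,W)$, because $\kappa\circ(l_N\ot A\ot V)=l_W\circ(A\ot\kappa)$. In this equation the first terms on both sides agree by \eqref{eqn:lhom}. The second terms are $l_W\circ(m\ot\ev)\circ(A\ot\tau_{N,A}\ot V)$, with $m=\mu\circ\tau$ on the left and $m=\mu$ on the right.
\end{rem}

\section{\label{sec:horizontal}Operators and horizontal morphisms}
Throughout this section $P$ is a fixed object of $\HM$. The algebra $A$ plays no role.

\subsection{Families of operators}
\begin{defi}
A $P$-object is an object $X$ together with any morphism $\nabla_X:P\ot X\to X$, called its operator. The components of the operator are the $k$-linear maps $\nabla_X^p:=\zeta(\nabla_X)(p)\in\eend(X)$, for $p\in P$. For $P$-objects $X$ and $Y$ we equip $X\ot Y$ and $N=\hom(X,Y)$ with the operators
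\begin{subequations}
\begin{align}
\label{eqn:optensor}
\nabla_{X\ot Y}&:=\nabla_X\ot Y+(X\ot\nabla_Y)\circ(\tau_{P,X}\ot Y)~,\\[4pt]
\label{eqn:ophom}
\nabla_N&:=\zeta\big(\nabla_Y\circ(P\ot\ev)-\ev\circ(N\ot\nabla_X)\circ(\tau_{P,N}\ot X)\big)~.
\end{align}
\end{subequations}
\end{defi}

These are the prescriptions of \cite[Definitions 4.5 and 4.10]{BSS2} in uncurried form.
\begin{lem}\label{lem:components}
For all $P$-objects $X,Y$ and all $p\in P$,
\begin{equation}
\nabla^p_{X\ot Y}=\nabla_X^p\obultimes1+1\obultimes\nabla_Y^p
\qquad\text{and}\qquad
\nabla^p_{\hom(X,Y)}=\LLL(\nabla_Y^p)-\RRR(\nabla_X^p)~.
\end{equation}
\end{lem}
\begin{proof}
Put $u_X:=\zeta(\nabla_X)$ and $u_Y:=\zeta(\nabla_Y)$. By \eqref{eqn:uncurry}, \eqref{eqn:internal} and naturality of $\tau$, uncurrying $\obultimes\circ(u_X\ot\eta)$ and $\obultimes\circ(\eta\ot u_Y)$ gives the two terms of \eqref{eqn:optensor}. By \eqref{eqn:LR}, uncurrying $\LLL\circ u_Y-\RRR\circ u_X$ gives $\bullet\circ(u_Y\ot N)-\bullet\circ(N\ot u_X)\circ\tau_{P,N}$. Uncurrying once more gives the argument of $\zeta$ in \eqref{eqn:ophom}.
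\end{proof}

\subsection{Horizontal morphisms}
\begin{defi}
A morphism $f:X\to Y$ between $P$-objects is horizontal if
\begin{equation}
Df:=\nabla_Y\circ(P\ot f)-f\circ\nabla_X~:~P\ot X\longrightarrow Y
\end{equation}
vanishes. By naturality of $\zeta$, this is equivalent to the equalities of $k$-linear maps
\begin{equation}\label{eqn:pointwise}
\nabla_Y^p\circ f=f\circ\nabla_X^p\qquad\text{for all } p\in P~.
\end{equation}
\end{defi}

\begin{propo}\label{propo:horizontal}
Horizontal morphisms have the following properties:
\begin{itemize}
\item[(i)] The associators, their inverses and the evaluations are horizontal. Differences, composites, tensor products and curryings of horizontal morphisms are horizontal.
\item[(ii)] The kernel and the cokernel of a horizontal morphism carry unique operators for which the inclusion and the projection are horizontal.
\item[(iii)] Let $g\circ f$ be horizontal. If $f$ is a horizontal epimorphism then $g$ is horizontal. If $g$ is a horizontal monomorphism then $f$ is horizontal.
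\end{itemize}
\end{propo}
\begin{proof}
(i) By \eqref{eqn:hexagon}, both bracketings of $X\ot Y\ot Z$ carry the operator
\[
\nabla_X\ot Y\ot Z+(X\ot\nabla_Y\ot Z)\circ(\tau_{P,X}\ot Y\ot Z)+(X\ot Y\ot\nabla_Z)\circ(\tau_{P,X\ot Y}\ot Z)~,
\]
which means that $\Phi^{\pm1}$ is horizontal. Equation \eqref{eqn:ophom} says exactly that $D\ev=0$. The map $D$ is additive, and for $f:X\to Y$ and $g:Y\to Z$ it satisfies
\begin{subequations}
\begin{gather}
\label{eqn:chain}
D(g\circ f)=Dg\circ(P\ot f)+g\circ Df~,\\[4pt]
\label{eqn:Dtensor}
D(f\ot Z)=Df\ot Z~,\qquad D(Z\ot f)=(Z\ot Df)\circ(\tau_{P,Z}\ot X)~.
\end{gather}
\end{subequations}
Here \eqref{eqn:chain} is immediate. To obtain \eqref{eqn:Dtensor}, insert \eqref{eqn:optensor}; the two terms containing $\nabla_Z$ cancel, in the first equation by naturality of $\tau$. This settles differences, composites and tensor products. For $h:X\ot Y\to Z$, the same rules applied to $h=\ev\circ(\zeta(h)\ot Y)$ give
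\[
Dh=\ev\circ\big(D\zeta(h)\ot Y\big)=\zeta^{-1}\big(D\zeta(h)\big)~,
\]
which settles currying.
\sk

(ii) Let $f:X\to Y$ be horizontal, with kernel $i$ and cokernel $q$. Since $f\circ\nabla_X\circ(P\ot i)=\nabla_Y\circ(P\ot(f\circ i))=0$, the morphism $\nabla_X\circ(P\ot i)$ factors uniquely through $i$. Since $q\circ\nabla_Y\circ(P\ot f)=q\circ f\circ\nabla_X=0$, the morphism $q\circ\nabla_Y$ factors uniquely through the cokernel of $P\ot f$, which is $P\ot q$ by right exactness.
\sk

(iii) Use \eqref{eqn:chain}, noting that $P\ot f$ is an epimorphism whenever $f$ is.
\end{proof}

\section{\label{sec:connections}Connections}
We now fix a differential calculus $(A,\dd)$ in the sense of~\cite{BSS2}, i.e.\ a braided commutative algebra $A$ with a morphism $\dd:I[1]\to\eend(A)$ such that $\dd(1)$ is a derivation of square zero. Only the fact that $\dd$ is a morphism will be used.

\subsection{Connections as horizontal actions}
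\begin{defi}[{\cite[Definition 4.1]{BSS2}}]
The object of connections on a left $A$-module $V$ is the kernel $\con(V)\subseteq\eend(V)\times I[1]$ of $\zeta(\theta)$, where
\begin{equation}
\theta:\big(\eend(V)\times I[1]\big)\ot A\longrightarrow\eend(V)~,\qquad
(L,c)\ot a\longmapsto[L,a]-\widehat{l}_V\big(\ev(\dd(c)\ot a)\big)~.
\end{equation}
The fibred product $\con(V)\times_{I[1]}\con(W)$ consists of the pairs $((L,c),(L',c))$ with the same $c$.
\end{defi}

Given an object $P$ and a morphism $\sigma:P\to I[1]$, we make $A$ into a $P$-object by
\begin{equation}\label{eqn:opA}
\nabla_A:=\zeta^{-1}(\dd)\circ(\sigma\ot A)~.
\end{equation}
The next two lemmas refer to this operator.

\begin{lem}\label{lem:leibniz}
Let $V$ be a left $A$-module with an operator $\nabla_V$. The morphism
\[
s:P\longrightarrow\eend(V)\times I[1]~,\qquad p\longmapsto\big(\nabla_V^p,\sigma(p)\big)
\]
takes values in $\con(V)$ if and only if $l_V:A\ot V\to V$ is horizontal.
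\end{lem}
\begin{proof}
The first condition is $\zeta(\theta)\circ s=0$. Uncurrying $\zeta(\theta)\circ s$ twice, and using \eqref{eqn:kappa} with $W=V$, we obtain
\[
\nabla_V\circ(P\ot l_V)-l_V\circ(A\ot\nabla_V)\circ(\tau_{P,A}\ot V)-l_V\circ(\nabla_A\ot V)~.
\]
By \eqref{eqn:optensor} this is $Dl_V$.
\end{proof}

Proposition~\ref{propo:horizontal} makes no claim about the braiding. The following special case is the key to both lifts. It is a categorical form of the observation in \cite[Proposition 6.8]{AS} that a one-sided Leibniz rule on a quasi-commutative bimodule implies a braided Leibniz rule on the other side.

\begin{lem}\label{lem:braiding}
The braiding $\tau_{X,A}:X\ot A\to A\ot X$ is horizontal for every $P$-object $X$.
\end{lem}
\begin{proof}
Naturality of $\tau$ and the hexagons \eqref{eqn:hexagon} give
\begin{align*}
\tau_{X,A}\circ(\nabla_X\ot A)&=(A\ot\nabla_X)\circ(\tau_{P,A}\ot X)\circ(P\ot\tau_{X,A})~,\\[4pt]
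\tau_{X,A}\circ(X\ot\nabla_A)\circ(\tau_{P,X}\ot A)&=(\nabla_A\ot X)\circ(P\ot\tau_{X,A})\circ\big((\tau_{X,P}\circ\tau_{P,X})\ot A\big)~.
\end{align*}
The double braiding in the second line may be dropped. Indeed, $(\nabla_A\ot X)\circ(P\ot\tau_{X,A})$ factors through $\sigma\ot X\ot A$ by \eqref{eqn:opA}, while naturality and \eqref{eqn:transparent} give
\[
(\sigma\ot X)\circ\tau_{X,P}\circ\tau_{P,X}=\tau_{X,I[1]}\circ\tau_{I[1],X}\circ(\sigma\ot X)=\sigma\ot X~.
\]
The sum of the two lines is then $\tau_{X,A}\circ\nabla_{X\ot A}=\nabla_{A\ot X}\circ(P\ot\tau_{X,A})$.
\end{proof}

We shall apply these lemmas to the \emph{universal pair of connections} on symmetric bimodules $V$ and $W$. This is the object $P:=\con(V)\times_{I[1]}\con(W)$, with the morphism $\sigma$ and the operators defined by
\begin{equation}\label{eqn:universal}
\sigma(p)=c~,\qquad\nabla_V^p=L~,\qquad\nabla_W^p=L'\qquad\text{for } p=\big((L,c),(L',c)\big)~.
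\end{equation}
In other words, $\nabla_V$ and $\nabla_W$ are the uncurried projections from $P$ to $\eend(V)$ and $\eend(W)$. By Lemma~\ref{lem:leibniz}, both $l_V$ and $l_W$ are horizontal. The fibred product ensures that this holds with the same operator $\nabla_A$.

\subsection{The lift to tensor products}
\begin{theo}[{\cite[Theorem 4.8]{BSS2}}]\label{theo:tensor}
For symmetric $A$-bimodules $V$ and $W$ there is an $\HM$-morphism
\[
\obulplus:\con(V)\times_{I[1]}\con(W)\longrightarrow\con(V\ot_AW)~,\qquad\big((L,c),(L',c)\big)\longmapsto(K,c)~,
\]
where $K$ is the unique $k$-linear map such that
\begin{equation}\label{eqn:sum}
K\circ\pi=\pi\circ\big(L\obultimes1+1\obultimes L'\,\big)~.
\end{equation}
\end{theo}
\begin{proof}
Take the universal pair \eqref{eqn:universal}. The morphism $b$ in \eqref{eqn:b} is built from $l_V$, $l_W$ and $\tau_{V,A}$, so it is horizontal by Lemma~\ref{lem:braiding} and Proposition~\ref{propo:horizontal}\,(i). By item~(ii), its cokernel $V\ot_AW$ carries an operator for which $\pi$ is horizontal. By \eqref{eqn:pointwise} and Lemma~\ref{lem:components}, the component $K:=\nabla^p_{V\ot_AW}$ satisfies \eqref{eqn:sum}, which determines it since $\pi$ is surjective.

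In the first equation of \eqref{eqn:ltensor} the right-hand side is horizontal and $A\ot\pi$ is a horizontal epimorphism. Hence $l_{V\ot_AW}$ is horizontal by item~(iii). By Lemma~\ref{lem:leibniz}, the morphism $p\mapsto(\nabla^p_{V\ot_AW},\sigma(p))$ takes values in $\con(V\ot_AW)$.
\end{proof}

\begin{theo}[{\cite[Theorem 4.9]{BSS2}}]\label{theo:assoc}
For symmetric $A$-bimodules $V$, $W$ and $X$ one has
\[
\big(\Phi^A\circ(\,\cdot\,)\circ(\Phi^A)^{-1}\big)\circ\obulplus\circ(\obulplus\times\id)=\obulplus\circ(\id\times\obulplus)
\]
as morphisms $\con(V)\times_{I[1]}\con(W)\times_{I[1]}\con(X)\to\con\big(V\ot_A(W\ot_AX)\big)$.
\end{theo}
\begin{proof}
Let $P$ be the triple fibred product. Its projections define operators on $V$, $W$ and $X$. Composing the projections with $\obulplus$ defines operators on $V\ot_AW$, on $W\ot_AX$ and on both triple products over $A$. By \eqref{eqn:sum}, Lemma~\ref{lem:components} and \eqref{eqn:pointwise}, all four projections $\pi$ in the second equation of \eqref{eqn:ltensor} are horizontal. So is $\Phi$, and $\pi\circ(\pi\ot X)$ is an epimorphism. Hence $\Phi^A$ is horizontal by Proposition~\ref{propo:horizontal}\,(i) and~(iii). By \eqref{eqn:pointwise}, this is the assertion.
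\end{proof}

\subsection{The lift to internal homomorphisms}
The argument for Theorem~\ref{theo:tensor} applies again, with a kernel in place of the cokernel.

\begin{theo}[{\cite[Theorem 4.14]{BSS2}}]\label{theo:hom}
For symmetric $A$-bimodules $V$ and $W$ there is an $\HM$-morphism
\[
\DDD:\con(W)\times_{I[1]}\con(V)\longrightarrow\con\big(\hom_A(V,W)\big)~,\qquad\big((L',c),(L,c)\big)\longmapsto(K,c)~,
\]
where $K$ is the unique $k$-linear map such that
\begin{equation}\label{eqn:ad}
j\circ K=\big(\LLL(L'\,)-\RRR(L)\big)\circ j~.
\end{equation}
\end{theo}
\begin{proof}
Take the universal pair \eqref{eqn:universal}, with the factors of $P$ written in the opposite order, and let $N=\hom(V,W)$. The morphism $\kappa$ in \eqref{eqn:kappa} is built from $l_V$, $l_W$, $\ev$ and $\tau_{N,A}$, so $\zeta(\zeta(\kappa))$ is horizontal by Lemma~\ref{lem:braiding} and Proposition~\ref{propo:horizontal}\,(i). By item~(ii), its kernel $\hom_A(V,W)$ carries an operator for which $j$ is horizontal. By \eqref{eqn:pointwise} and Lemma~\ref{lem:components}, the component $K:=\nabla^p_{\hom_A(V,W)}$ satisfies \eqref{eqn:ad}, which determines it since $j$ is injective.

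In \eqref{eqn:lhom} the morphism $l_N\circ(A\ot j)$ is horizontal by item~(i), and $j$ is a horizontal monomorphism. Hence $l_{\hom_A(V,W)}$ is horizontal by item~(iii). By Lemma~\ref{lem:leibniz}, the morphism $p\mapsto(\nabla^p_{\hom_A(V,W)},\sigma(p))$ takes values in $\con(\hom_A(V,W))$.
\end{proof}

\begin{rem}
The lifts to $V\ot W$ and $\hom(V,W)$ in \cite[Propositions 4.7 and 4.13]{BSS2} were not needed, but they follow as well. Take the ordinary product $P=\con(V)\times\con(W)$. If $\sigma$ comes from the first factor, then $l_V$ and hence $l_V\ot W$ are horizontal. If $\sigma$ comes from the second factor, then $l_W$ and hence $l_N$ are horizontal. Now apply Lemmas~\ref{lem:leibniz} and~\ref{lem:components}.
\end{rem}

\begin{rem}
Beyond the axioms of an abelian braided closed monoidal category, we have used only \eqref{eqn:transparent}. Components served to match the statements of~\cite{BSS2}, and each equation between them can be read as an equation between morphisms with source $P$. Theorems~\ref{theo:tensor}, \ref{theo:assoc} and~\ref{theo:hom} therefore hold in every such category, with $I[1]$ replaced by any object whose double braiding with all objects is the identity.
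\end{rem}

\end{document}
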